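\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\fg}{\mathfrak g}
\newcommand{\cO}{\mathcal O}
\newcommand{\D}{\mathbf D}
\newcommand{\tD}{\widetilde{\mathbf D}}
\newcommand{\bS}{\mathbf S}
\newcommand{\tS}{\widetilde{\mathbf S}}
\newcommand{\Ui}{\mathbf U^\imath}
\newcommand{\hJ}{\widehat J}
\newcommand{\ket}[1]{|#1\rangle}

\begin{document}

\title[A Serre type presentation of $\imath$quantum loop algebras]
{A Serre type presentation of $\imath$quantum loop algebras: split Kac--Moody type}
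\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lu and Wang proved that the Drinfeld type relations attached to a simple Lie algebra $\fg$ of type ADE define an algebra with a finite Serre presentation, the split affine $\imath$quantum group. We extend this isomorphism to every indecomposable symmetrizable Kac--Moody algebra $\fg\neq\widehat{\mathfrak{sl}}_2$, by adding an explicit finite list to the $\imath$Serre relations. For $\fg=\widehat{\mathfrak{sl}}_2$ we prove that no finite presentation exists. In all simply-laced types a single affine generator suffices.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}

An affine quantum group can be described by finitely many Chevalley generators or by Drinfeld's currents \cite{Be94, Da12}. Lu and Wang \cite{LW21} proved the corresponding theorem for split affine $\imath$quantum groups of type ADE, building on the rank one work of Baseilhac and Kolb \cite{BK20}. They attach to $\fg$ an algebra $\tD$ with infinitely many generators $B_{i,r},H_{i,m}$ and infinitely many relations. Their main theorem identifies $\tD$ with the universal $\imath$quantum group of $\widehat\fg$, which is defined by finitely many $\imath$Serre relations. Zhang \cite{Zh22} treated the types BCFG, and the quasi-split case was completed in \cite{LPWZ25}. In all these theorems $\fg$ is finite-dimensional.

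As observed in \cite[\S3.5]{LW21}, the definition of $\tD$ makes sense for a Kac--Moody algebra $\fg$. The resulting {\em $\imath$quantum loop algebras} include the $\imath$quantum toroidal algebras. They occur in the study of $\imath$Hall algebras of weighted projective lines \cite{LR24}, and their Drinfeld coactions were recently constructed in \cite{LP26, ALPV26}.

\subsection{Goal}

Our aim is to remove the hypothesis that $\fg$ is finite-dimensional from the isomorphism theorem, in the split case. Let $\fg$ be indecomposable and symmetrizable, with Dynkin diagram $I$. There is in general no highest root, and so no affine diagram. We therefore choose a subdiagram $J\subset I$, empty or connected of finite type. We attach the affine node to $J$ and double each vertex outside $J$. This leads to an algebra $\tS_J$, defined by $\imath$Serre relations and by at most eight further relations for each edge not in $J$. Our main result, Theorem~\ref{thm:main}, is the following dichotomy.
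\begin{enumerate}
\item If $\fg$ is not of type $A_1^{(1)}$, then $\tD\cong\tS_J$ for every $J$.
\item If $\fg$ is of type $A_1^{(1)}$, then $\tD$ has no finite presentation at all.
\end{enumerate}
For $J=I$ there are no further relations, and (1) is the theorem of Lu--Wang and Zhang. We use their theorem as an input, for $J$ and for the types $A_1$ and $A_2$.

\subsection{Rank one}

Every relation of $\tD$ involves at most two vertices $i,j$. The main difficulty comes from the pairs with $c_{ij}c_{ji}\ge4$, where no affine $\imath$quantum group is available. There the $\imath$Serre relations between $B_{i,k}$ and $B_{j,l}$ must be derived, for all $k$, from finitely many of them.

We regard the current $(B_{j,l})_{l\in\Z}$ as a single vector in a bimodule over the $q$-Onsager algebra of the vertex $i$. We show that the universal such bimodule, with the $\imath$Serre relation imposed only for $k=0$, is free of rank $1-c_{ij}$ as a left module. It embeds in a tensor product of bimodules of rank two, where the missing relations can be read off (Proposition~\ref{prop:serre}).

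\subsection{Higher rank}

The presentation is simplest when $\fg$ is simply-laced. For $J=\emptyset$ it says that $\tD$ is the split $\imath$quantum group on generators $B_i,B_i'$ $(i\in I)$, with suitable central parameters, modulo one quadratic relation
\[
[B_i,B_j']_v+[B_j,B_i']_v=0
\]
for each edge. For $J\ne\emptyset$ we also give a presentation on the $|I|+1$ generators $B_i$ $(i\in I)$ and $B_0$, as in \cite{LW21}; see Theorem~\ref{thm:one}. If $I$ is a tree and $|J|\ge2$, its relations are the $\imath$Serre relations of $I$ and of the affine diagram $\hJ$, together with one commutator for each subdiagram of type $A_3$ not contained in $J$. For example, the type $E_n$ with $n\ge 8$ and $J=E_8$ requires $n-8$ commutators.

For the negative statement (2) we construct finite-dimensional representations which satisfy any prescribed finite set of the Drinfeld type relations, but not all of them.

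\subsection{Related work}

Reducing a current presentation by means of Cartan elements of degree one is an idea of Levendorskii \cite{Le93}. It was extended to Kac--Moody Yangians in \cite{GNW18}, where $A_1^{(1)}$ is also excluded. For ordinary quantum affinizations with all $c_{ij}c_{ji}\le3$, a finite presentation is due to Laurie \cite{La24}. Presentations of Levendorskii type are known for $\imath$Yangians \cite{HL26}, and were obtained for antidominantly shifted $\imath$quantum loop algebras by Li and Prze\'zdziecki (see the account in \cite[\S1]{ALPV26}). We do not know of an earlier treatment of arbitrary Cartan integers, of the failure in type $A_1^{(1)}$, or of the presentation with one affine generator. We do not claim that our lists of relations are irredundant.

\subsection{Organization}

Section~\ref{sec:one} contains the results on bimodules over the $q$-Onsager algebra. In Section~\ref{sec:main} we state the main theorem and reduce its first part to a verification of relations, which is done in Section~\ref{sec:ver}. The type $A_1^{(1)}$ is treated in Section~\ref{sec:exc}. In Section~\ref{sec:var} we construct braid group symmetries and give presentations with fewer generators.

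\section{The $q$-Onsager algebra and its bimodules}\label{sec:one}

Algebras are over $\F=\mathbb Q(v)$. In this section $q$ is a positive power of $v$, and $[n]=(q^n-q^{-n})/(q-q^{-1})$. We write $[x,y]_c=xy-cyx$ and $x*y=[x,y]_q$. For a polynomial $p=\sum p_{ab}X^aY^b$ we set
\[
p(x;y)=\sum p_{ab}\,x^ayx^b,\qquad \bar p(X,Y)=p(Y,X).
\]

\subsection{The $\imath$Serre polynomials}

Let $P_{-1}=1$, $P_0=Y-X$, and
\begin{equation}\label{eq:P}
P_n=\big(X^2-(q^n+q^{-n})XY+Y^2+q^{-1}[n]^2\big)P_{n-2}\qquad(n\ge1).
\end{equation}
Then $P_n$ is monic of degree $n+1$ in $Y$, and $\bar P_n=\pm P_n$. Put
\[
\xi(z)=\frac{z+q^{-1}z^{-1}}{q^{-1}-q},\quad
\gamma_a(z)=q^{-a(a+1)/2}z^{-a},\quad
\Omega_n=\{-n,-n+2,\dots,n\}.
\]
The sum of $\xi(q^az)$ and $\xi(q^{-a}z)$ is $(q^a+q^{-a})\xi(z)$, and their product is $\xi(z)^2+q^{-1}[a]^2$. Hence
\begin{equation}\label{eq:Pfac}
P_n(\xi(z),Y)=\prod_{a\in\Omega_n}\big(Y-\xi(q^az)\big).
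\end{equation}

\begin{lemma}\label{lem:f}
There are polynomials $f_0=1$, $f_1=Y-qX$ and $f_n=f_{n-2}+c_n(Y-q^nX)P_{n-2}$ $(n\ge2)$, with $c_n\in\F$, such that
\begin{equation}\label{eq:f}
f_n\big(\xi(z),\xi(q^az)\big)=\gamma_a(z)\qquad\text{for all }a\in\Omega_n.
\end{equation}
\end{lemma}

\begin{proof}
The substitution $z\mapsto q^{-1}z^{-1}$ exchanges the conditions \eqref{eq:f} for $a$ and $-a$. We have $\xi(q^nz)-q^n\xi(z)=q^{-1}[n]z^{-1}$, which settles $n=1$. For $n\ge2$, by induction and \eqref{eq:Pfac}, only $a=n$ has to be arranged.

At $(\xi(z),\xi(q^nz))$, both $(Y-q^nX)P_{n-2}$ and $\gamma_n-f_{n-2}$ are Laurent polynomials in $z$ with exponents in $[-n,n-2]$. The first is nonzero and vanishes at the $2n-2$ distinct points given by $z^2q^{n+b+1}=1$, $b\in\Omega_{n-2}$. At such a point $\xi(q^nz)=\xi(q^bz)$, so $f_{n-2}$ takes the value $\gamma_b(z)$, and $\gamma_n/\gamma_b=(z^2q^{n+b+1})^{(b-n)/2}=1$. Thus the second Laurent polynomial vanishes at these points too, and is a scalar multiple of the first.
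\end{proof}

Comparing the coefficients of $z^{-n}$ gives $c_2=[2]^{-1}$ and $c_3=([2][3])^{-1}$. All monomials of $f_n$ and of $P_{n-1}$ have degree congruent to $n$ modulo $2$.

\subsection{Twists}

Let $A$ be a $\Z/2$-graded algebra and let $x\in A$ be even. Let $A_n$ be the space of elements $y$ of parity $n$ with $P_n(x;y)=0$. Then $A_n\subset A_{n+2}$ and $f_{n+2}\equiv f_n$ modulo $P_n$. So we can define a linear map $T_x$ on $\sum_nA_n$, the {\em twist} by $x$, by
\[
T_x(y)=f_n(x;y)\qquad(y\in A_n).
\]
For even $n$ and $m$ the next lemma is due to Terwilliger \cite{Te18}, up to normalization and with a different proof.

\begin{lemma}\label{lem:twist}
We have $A_nA_m\subset A_{n+m}$. The map $T_x$ is an automorphism of the algebra $\sum_nA_n$, and $T_x^{-1}(y)=\bar f_n(x;y)$ for $y\in A_n$.
\end{lemma}

\begin{proof}
For $y\in A_n$ and $y'\in A_m$, the linear map $X^aY^bZ^c\mapsto x^ayx^by'x^c$ kills the ideal $\mathcal I=(P_n(X,Y),P_m(Y,Z))$ of $\F[X,Y,Z]$. A polynomial lies in $\mathcal I$ if it vanishes at all the points
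\[
\big(\xi(q^{-a}z),\,\xi(z),\,\xi(q^bz)\big),\qquad a\in\Omega_n,\ b\in\Omega_m .
\]
Indeed, modulo $\mathcal I$ we may assume that its degrees in $X$ and $Z$ are at most $n$ and $m$, and vanishing on this grid then forces it to be zero. The criterion applies to $P_{n+m}(X,Z)$ by \eqref{eq:Pfac}. It applies to $f_{n+m}(X,Z)-f_n(X,Y)f_m(Y,Z)$ because $\gamma_{a+b}(z)=\gamma_a(z)\gamma_b(q^az)$. Hence $yy'\in A_{n+m}$ and $T_x(yy')=T_x(y)T_x(y')$. Likewise $\gamma_a(z)\gamma_{-a}(q^az)=1$ gives $f_n\bar f_n\equiv1$ modulo $P_n$.
\end{proof}

In particular, $T_x$ is an automorphism of $A$ as soon as $A$ is generated by elements of $\bigcup_nA_n$. We then say that $T_x$ is {\em defined on} $A$. A homomorphism $\varphi$ which preserves parity satisfies
\begin{equation}\label{eq:nat}
\varphi\circ T_x=T_{\varphi(x)}\circ\varphi .
\end{equation}

Call $x$ and $y$ {\em linked} if $P_1(x;y)=0=P_1(y;x)$. This condition is insensitive to the signs of $x$ and $y$. If $x,y$ are linked, then
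\begin{equation}\label{eq:link}
x*(y*x)=(x*y)*x=y,\qquad\text{and $x*y$ is linked with $x$.}
\end{equation}
To see this, work in the algebra defined by the two relations, with $x$ even and $y$ odd, where $T_x(y)=y*x$ and $T_x^{-1}(y)=x*y$.

\subsection{The Drinfeld type presentation in rank 1}

Let $\cO$ be the algebra generated by $x_r$ $(r\in\Z)$ and commuting elements $H_m$ $(m\ge1)$, subject to
\begin{align}
[H_m,x_r]&=\tfrac{[2m]}{m}(x_{r+m}-x_{r-m}),\label{O1}\\
[x_k,x_{l+1}]_{q^{-2}}+[x_l,x_{k+1}]_{q^{-2}}&=g_{l-k}.\label{O2}
\end{align}
Here $g_m=q^{-2}(\Theta_{m+1}+\Theta_{1-m})-q^{-4}(\Theta_{m-1}+\Theta_{-1-m})$, where $\Theta_m=0$ for $m<0$ and
\[
\Theta(z):=(q-q^{-1})\sum_{m\ge0}\Theta_mz^m=\exp\Big((q-q^{-1})\sum_{m\ge1}H_mz^m\Big).
\]
The shift $x_r\mapsto x_{r+1}$, $H_m\mapsto H_m$ is an automorphism of $\cO$. By \cite[Theorem 2.16]{LW21} and this shift, $\cO$ is the $q$-Onsager algebra:
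\begin{equation}\label{eq:DG}
\cO\cong\big\langle x_0,x_1\ \big|\ P_2(x_0;x_1)=0=P_2(x_1;x_0)\big\rangle .
\end{equation}
Put $h=H_1$. Taking $k=l$ in \eqref{O2} and $m=1$ in \eqref{O1}, we find
\begin{equation}\label{eq:h}
h=q^2x_rx_{r+1}-x_{r+1}x_r,\qquad x_{r-1}=f_2(x_r;x_{r+1})=T_{x_r}(x_{r+1}).
\end{equation}
So $T_{x_0}T_{x_1}$ sends the generators $x_1,x_2$ to $x_{-1},x_0$, and hence every $x_r$ to $x_{r-2}$.

\subsection{Imaginary root vectors on a bimodule}

Let $R=\F[w^{\pm1}]$ and $\cO_R=\cO\otimes R$. A {\em bimodule} means an $\cO_R$-bimodule on which $R$ acts centrally. Let $n\ge1$ and $t\in R^\times$. We say that an element $y$ of a bimodule has {\em type $(n,t)$} if
\begin{align}
y\,(x_{r+1}+q^ntx_r)&=(q^nx_{r+1}+tx_r)\,y\qquad(r\in\Z),\label{ty1}\\
[h,y]&=[n](t-t^{-1})y.\label{ty2}
\end{align}
The idea of the following recursion comes from \cite{Zh22}.

\begin{proposition}\label{prop:H}
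If $y$ has type $(n,t)$, then for all $m\ge1$,
\[
[H_m,y]=-\tfrac{[mn]}{m}\big((-t)^m-(-t)^{-m}\big)y .
\]
\end{proposition}

\begin{proof}
Let $Q=q^n$. By \eqref{ty1},
\[
y(x_{a+1}+Qtx_a)(x_{b+1}+Qtx_b)=(Qx_{a+1}+tx_a)(Qx_{b+1}+tx_b)y .
\]
Sum these identities with the coefficients with which $x_ax_b$ occurs on the left of \eqref{O2}, where $l-k=m$. We find that the expression
\[
y\big((1+Q^2t^2)g_m+Qt(g_{m-1}+g_{m+1})\big)-\big((Q^2+t^2)g_m+Qt(g_{m-1}+g_{m+1})\big)y
\]
vanishes. Let $\epsilon_m$ be the same expression with $\Theta$ in place of $g$. Then
\[
\epsilon_{m+1}+\epsilon_{1-m}=q^{-2}(\epsilon_{m-1}+\epsilon_{-1-m}).
\]
We have $\epsilon_m=0$ for $m<0$, and $\epsilon_0=Qt\big([n](t-t^{-1})y-[h,y]\big)=0$. Taking $m=0,1,2,\dots$ in turn shows that all $\epsilon_m$ vanish. In generating functions this reads
\[
\Theta(z)\,y\,\Theta(z)^{-1}=\frac{(1+Qtz)(1+Q^{-1}t^{-1}z)}{(1+Q^{-1}tz)(1+Qt^{-1}z)}\,y .
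\]
Taking logarithms gives the result.
\end{proof}

\subsection{The $\imath$Serre relations in a bimodule}

\begin{proposition}\label{prop:serre}
Let $M$ be the universal bimodule generated by an element $y$ of type $(n,w)$ with $P_n(x_0;y)=0$. Then:
\begin{enumerate}
\item $M$ is a free left $\cO_R$-module with basis $y,yx_0,\dots,yx_0^n$;
\item $P_n(x_r;y)=0$ for all $r\in\Z$;
\item $f_n(x_1;y)=w^n\bar f_n(x_0;y)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first show that the elements in (1) span $M$. Let $M_k$ be the left submodule spanned by the $yx_{r_1}\cdots x_{r_a}$ with $a\le k$. By \eqref{O1} and \eqref{ty2}, $M_kh\subset M_k$. Put $\rho_k=-q^{n-2k}w$. We claim that
\[
yx_0^k\,x_{r+1}\equiv\rho_k\,yx_0^k\,x_r\pmod{M_k}\qquad(r\in\Z).
\]
For $k=0$ this follows from \eqref{ty1}. If it holds for $k$, then $yx_0^kx_r\equiv\rho_k^r\,yx_0^{k+1}$ modulo $M_k$, and \eqref{eq:h} gives
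\[
0\equiv yx_0^kh\equiv\rho_k^r\,yx_0^{k+1}(q^2x_{r+1}-\rho_kx_r)\pmod{M_{k+1}}.
\]
This is the claim for $k+1$. By induction $M_{k}=M_{k-1}+\cO_R\,yx_0^{k}$. As $P_n$ is monic in $Y$, the elements $yx_0^a$ with $a\le n$ span $M$.

We now construct a model of $M$ by the usual fusion procedure. For $t\in R^\times$, let $N(t)$ be the free left $\cO_R$-module with basis $e,e'$, with the right action
\begin{equation}\label{eq:N}
\begin{aligned}
ex_0&=q^{-1}x_0e-q^{-1}e',&\qquad e'x_0&=qx_0e'+e,\\
ex_1&=qx_1e+te',& e'x_1&=q^{-1}x_1e'-q^{-1}t^{-1}e.
\end{aligned}
\end{equation}
This action is well defined for the following reason. By \cite{Ko14}, $\cO$ is the coideal subalgebra of $U_q(\widehat{\mathfrak{sl}}_2)$ generated by $x_i=F_i-q^{-2}E_iK_i^{-1}$ $(i=0,1)$, with $\Delta(x_i)=x_i\otimes K_i^{-1}+1\otimes x_i$. Applying a two-dimensional evaluation representation to the second factor gives a homomorphism $\cO\to\mathrm{Mat}_2(\cO_R)$. For each $i$, the two off-diagonal entries can be any units with product $-q^{-1}$. The matrices in \eqref{eq:N} are of this form.

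We can rewrite \eqref{eq:N} as
\begin{equation}\label{eq:N2}
x_0*e=e',\qquad e'*x_0=e,\qquad e*x_1=te',\qquad t\,x_1*e'=e .
\end{equation}
Hence $P_1(x_0;e)=0=P_1(x_1;e)$. Also, \eqref{eq:N} gives
\begin{align*}
q^2ex_0x_1&=q^2x_0x_1e+(qtx_0-x_1)e'+t^{-1}e,\\
ex_1x_0&=x_1x_0e+(qtx_0-x_1)e'+te,
\end{align*}
so that $[h,e]=(t-t^{-1})e$.

Let $t_k=q^{2k-n-1}w$, and let $e_k,e_k'$ be the basis of $N(t_k)$. Consider the tensor algebra of $\bigoplus_{k=1}^nN(t_k)$ over $\cO_R$, with the parity given by tensor degree. The twists $T_{x_0}$ and $T_{x_1}$ are defined on it. By \eqref{eq:N2}, $\tau=T_{x_0}T_{x_1}$ satisfies $\tau(e_k)=t_ke_k$. Recall that $\tau(x_r)=x_{r-2}$.

The relation $e_k*x_{r+1}=t_k\,x_r*e_k$ holds for $r=0$ by \eqref{eq:N2}. Applying $T_{x_0}$ to the last identity in \eqref{eq:N2} gives it for $r=-1$. Applying powers of $\tau$ gives it for all $r$. Thus $e_k$ has type $(1,t_k)$.

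Put $\hat y=e_1e_2\cdots e_n$. We have
\[
e_k(x_{r+1}+qt_kx_r)=q(x_{r+1}+qt_{k-1}x_r)e_k,\qquad
\sum_{k=1}^n(t_k-t_k^{-1})=[n](w-w^{-1}).
\]
Since $qt_n=q^nw$ and $qt_0=q^{-n}w$, the element $\hat y$ has type $(n,w)$. By Lemma~\ref{lem:twist}, $P_n(x_r;\hat y)=0$ for $r=0,1$. Moreover $\tau(\hat y)=t_1\cdots t_n\hat y=w^n\hat y$. This is (3) for $\hat y$, and it implies (2) for $\hat y$.

It remains to show that the $\hat yx_0^a$ $(0\le a\le n)$ are left linearly independent, for then (1) holds and the bimodule map $y\mapsto\hat y$ is injective on $M$. The left module $N(t_1)\otimes\cdots\otimes N(t_n)$ is free on the words $e_S$, where $S\subset\{1,\dots,n\}$ is the set of primed letters. By \eqref{eq:N}, $\hat yx_0^a$ involves only words with $|S|\le a$. The coefficient of $e_{\{1,\dots,a\}}$ is $(-1)^a$ times a sum of $a!$ powers of $q$, which is a nonzero scalar. Independence follows.
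\end{proof}

\section{A Serre type presentation of $\imath$quantum loop algebras}\label{sec:main}

\subsection{The $\imath$quantum loop algebras}

Let $(c_{ij})_{i,j\in I}$ be the generalized Cartan matrix of $\fg$, with $I$ finite. We assume that it is indecomposable and that $d_ic_{ij}=d_jc_{ji}$ for some positive integers $d_i$. Put $v_i=v^{d_i}$. We write $[n]_i$, $P_n^i$, $f_n^i$, $\cO_i$ for the objects of Section~\ref{sec:one} with $q=v_i$. For $i\ne j$ we abbreviate
\[
E_{ij}(k,l)=[B_{i,k},B_{j,l+1}]_{v_i^{-c_{ij}}}+[B_{j,l},B_{i,k+1}]_{v_i^{-c_{ij}}}=E_{ji}(l,k).
\]

\begin{definition}\label{def:D}
The algebra $\tD$ is generated by invertible central elements $\K_i,C$ and by $B_{i,r},H_{i,m}$ $(i\in I$, $r\in\Z$, $m\ge1)$, subject to
\begin{align}
&[H_{i,m},H_{j,n}]=0,\label{D1}\\
&[H_{i,m},B_{j,l}]=\tfrac{[mc_{ij}]_i}{m}(B_{j,l+m}-B_{j,l-m}C^m),\label{D2}\\
&E_{ij}(k,l)=0\qquad(i\ne j),\label{D3}\\
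&[B_{i,k},B_{i,l+1}]_{v_i^{-2}}+[B_{i,l},B_{i,k+1}]_{v_i^{-2}}\label{D4}\\
&\qquad=\big(v_i^{-2}\Theta_{i,l-k+1}C^k-v_i^{-4}\Theta_{i,l-k-1}C^{k+1}\big)\K_i+\{k\leftrightarrow l\},\notag\\
&P^i_{-c_{ij}}(B_{i,k};B_{j,l})=0\qquad(i\ne j).\label{D5}
\end{align}
Here $\Theta_{i,m}$ is formed from the $H_{i,m}$ as in $\cO_i$. In \eqref{D5}, the constant term of each quadratic factor in \eqref{eq:P} is multiplied by $\K_iC^k$.
\end{definition}

\begin{remark}
In finite type this is \cite[Definition 3.1]{Zh22}. In simply-laced types it is the algebra of \cite[Definition 3.10]{LW21}, since the Serre relations with unequal indices imposed there follow from the others; see \cite[\S4.7--4.8]{LW21} and \cite[\S1.2]{Zh22}. For $c_{ij}c_{ji}\ge4$ we have not compared \eqref{D5} with the Serre relations of \cite{LP26}. However, by Proposition~\ref{prop:serre}(1), any further relation which is linear in the $B_{j,l}$, with coefficients from the vertex $i$, either holds in $\tD$ or forces a left linear dependence among the $B_{j,l}B_{i,0}^a$ with $0\le a\le-c_{ij}$.
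\end{remark}

The central elements play a formal role. Let $\Lambda=\bigoplus_i\Z\alpha_i\oplus\Z\delta$, and define $\K_\mu$ $(\mu\in\Lambda)$ multiplicatively from $\K_{\alpha_i}=\K_i$ and $\K_\delta=C$. Then $\tD$ is $\Lambda$-graded, with $B_{i,r}$, $H_{i,m}$, $\K_\mu$ of weights $\alpha_i+r\delta$, $m\delta$, $2\mu$. The quotient
\[
\D=\tD/(\K_\mu-1\mid\mu\in\Lambda)
\]
is graded by $\Lambda/2\Lambda$. Since the $\K_\mu$ permute the weight spaces freely, each $\tD_\lambda$ maps bijectively onto $\D_{\lambda+2\Lambda}$. The same is true for any $\Lambda$-graded algebra with such central elements.

Suppose that $\D$ is presented by generators with weights in $\Lambda$ and by relations which are homogeneous modulo $2\Lambda$. We can {\em homogenize} each relation, by multiplying its monomials by suitable $\K_\mu$. Comparing weight spaces shows that the result is a presentation of $\tD$ over $\F[\K_\mu\mid\mu\in\Lambda]$. We therefore set $\K_\mu=1$ in all computations. For $J\subset I$, let $\D(J)$ be the algebra defined in the same way from $(c_{ij})_{i,j\in J}$. Thus $\D(\{i\})=\cO_i$.

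\subsection{Subdiagrams of finite type}

For a symmetrizable Dynkin diagram $I'$, let $\Ui(I')$ be the algebra with generators $B_a$ $(a\in I')$ and the {\em $\imath$Serre relations} $P^a_{-c_{ab}}(B_a;B_b)=0$ for $a\ne b$. If $B_b$ is given the parity $c_{ab}$, the twist $T_a=T_{B_a}$ is defined on $\Ui(I')$. For $c_{ab}\ge-3$, expanding $P_n$ and $f_n$ gives the relations and the braid group operators of \cite[\S2.3]{Zh22} at $\K_a=1$.

\begin{remark}
For all Cartan integers, $\Ui(I')$ is the split $\imath$quantum group with parameters $\varsigma_a=-v_a^{-2}$, although we shall not need this. By \cite{CLW21a} the latter has relations $p_n(B_a;B_b)=0$, where $n=-c_{ab}$ and $p_n$ has the same leading form as $P_n$. In type $A_2$ we have $p_n(B_1;B_2^n)=0$ by the Serre--Lusztig relations of \cite{CLW21b}, and $P_n(B_1;B_2^n)=0$ by Lemma~\ref{lem:twist}. The elements $F_1^aF_2^nF_1^b$ with $a+b\le n$ are linearly independent in the associated graded algebra $U_q^-(\mathfrak{sl}_3)$. So $p_n=P_n$.
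\end{remark}

Let $J\subset I$ be connected of finite type, with highest root $\theta_J$ and untwisted affine diagram $\hJ=J\sqcup\{0\}$, where $0\notin I$. Choose signs $o(j)$ which alternate along $J$. Let $T_{\omega_j}$ be the braid group operator on $\Ui(\hJ)$ attached to the translation $\alpha_i\mapsto\alpha_i-\delta_{ij}\delta$ $(i\in J)$.

\begin{theorem}[{\cite[Theorem 3.13]{LW21}, \cite[Theorem 3.2]{Zh22}}]\label{thm:LW}
There is an isomorphism $\D(J)\to\Ui(\hJ)$ with $B_{j,r}\mapsto o(j)^rT_{\omega_j}^{-r}(B_j)$. It is graded, if $B_0$ has weight $\delta-\theta_J$.
\end{theorem}

\subsection{A Serre type presentation}

Let $J$ be as above, or let $J=\hJ=\emptyset$.

\begin{definition}\label{def:S}
The algebra $\bS_J$ has generators $B_a$ $(a\in\hJ)$ and $B_k,B_k'$ $(k\in I\setminus J)$. For $j\in J$ put $B_j'=o(j)T_{\omega_j}^{-1}(B_j)$. For all $i\in I$ put
\[
B_{i,0}=B_i,\quad B_{i,1}=B_i',\quad B_{i,-1}=f^i_2(B_i;B_i'),\quad h_i=v_i^2B_iB_i'-B_i'B_i .
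\]
The defining relations are the $\imath$Serre relations of $\hJ$, the relations
\begin{equation}\label{S0}
P_2^k(B_k;B_k')=0=P_2^k(B_k';B_k)\qquad(k\in I\setminus J),
\end{equation}
and the following relations, for all $i\ne j$ in $I$ not both in $J$:
\begin{align}
&P^i_{-c_{ij}}(B_{i,k};B_{j,l})=0\quad(k,l\in\{0,1\}),\label{S1}\\
&[B_i,B_j']_{v_i}+[B_j,B_i']_{v_i}=0,&&\text{if }c_{ij}c_{ji}=1,\label{S2}\\
&[2]_j\,[h_i,B_{j,l}]=[c_{ij}]_i\,[h_j,B_{j,l}]\quad(l\in\{0,1\}),&&\text{if }c_{ij}c_{ji}\ge2,\label{S3}\\
&E_{ij}(k,l)=0\quad(k,l\in\{-1,0\}),&&\text{if }c_{ij}c_{ji}\ge2.\label{S4}
\end{align}
Give $B_i$, $B_k'$, $B_0$ the weights $\alpha_i$, $\alpha_k+\delta$, $\delta-\theta_J$. Let $\tS_J$ be the algebra over $\F[\K_\mu\mid\mu\in\Lambda]$ defined by the homogenized relations.
\end{definition}

If $\fg$ is of finite type, $\tS_I$ is the universal affine $\imath$quantum group. We can now state our main result.

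\begin{theorem}\label{thm:main}
Let $\fg$ be an indecomposable symmetrizable Kac--Moody algebra.
\begin{enumerate}
\item If $\fg$ is not of type $A_1^{(1)}$, then for every $J$ there is an isomorphism $\tD\to\tS_J$ such that
\[
B_{i,0}\mapsto B_i,\qquad B_{i,1}\mapsto B_i',\qquad \K_\mu\mapsto\K_\mu .
\]
\item If $\fg$ is of type $A_1^{(1)}$, then neither $\tD$ nor $\D$ is finitely presented.
\end{enumerate}
In particular, $\tD$ is finitely presented if and only if $\fg$ is not of type $A_1^{(1)}$.
\end{theorem}

Specializing the $\K_i$ and $C$ to nonzero scalars gives (1) for arbitrary parameters. Part (2) is proved in Section~\ref{sec:exc}.

\subsection{Proof of the isomorphism}

By \eqref{eq:DG}, \eqref{S0} and Theorem~\ref{thm:LW}, each $i\in I$ gives a homomorphism $\cO_i\to\bS_J$ with $x_0\mapsto B_i$ and $x_1\mapsto B_i'$. Let $B_{i,r}$ and $H_{i,m}$ be the images of $x_r$ and $H_m$. By \eqref{eq:h} this agrees with Definition~\ref{def:S}, and $H_{i,1}=h_i$. The next proposition is proved in Section~\ref{sec:ver}.

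\begin{proposition}\label{prop:hom}
If $\fg$ is not of type $A_1^{(1)}$, these elements of $\bS_J$ satisfy \eqref{D1}--\eqref{D5}.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Proposition~\ref{prop:hom} gives a homomorphism $\D\to\bS_J$. In the other direction, map $\Ui(\hJ)$ to $\D$ by Theorem~\ref{thm:LW}, and send $B_k,B_k'$ to $B_{k,0},B_{k,1}$. The relations \eqref{S0}, \eqref{S1} and \eqref{S3} hold in $\D$ by \eqref{eq:DG}, \eqref{D5} and \eqref{D2}, respectively, while \eqref{S2} and \eqref{S4} are cases of \eqref{D3}. So we get a homomorphism $\bS_J\to\D$. By \eqref{eq:DG} and Theorem~\ref{thm:LW}, both algebras are generated by the $B_{i,0}$ and $B_{i,1}$. Hence the two maps are mutually inverse. Homogenizing gives $\tD\cong\tS_J$.
\end{proof}

\section{Verification of the Drinfeld type relations}\label{sec:ver}

In this section $\fg$ is not of type $A_1^{(1)}$. The relations which involve one vertex hold in $\bS_J$ by construction. Those which involve two vertices of $J$ hold by Theorem~\ref{thm:LW}. For any other pair with $c_{ij}=0$, the images of $\cO_i$ and $\cO_j$ commute by \eqref{S1}, and nothing more is required. It remains to treat the edges not contained in $J$.

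\subsection{Simple edges}

\begin{lemma}\label{lem:A2}
Let $c_{ij}=c_{ji}=-1$ and $q=v_i$. Let $x,x',b$ be elements of an algebra $A$ such that $b$ is linked with $x$ and with $x'$, and $x$ is linked with $b*x'$. Then there is a homomorphism $\D(\{i,j\})\to A$ with
\[
B_{i,0}\mapsto x,\qquad B_{i,1}\mapsto x',\qquad B_{j,0}\mapsto b,\qquad B_{j,1}\mapsto-(b*x')*x .
\]
\end{lemma}

\begin{proof}
We may assume that $A$ is defined by the stated relations. Let $x,x'$ be odd and $b$ even. Then $T_b$ is defined on $A$. It carries the linked pairs $(x,b)$ and $(x,b*x')$ to $(x*b,b)$ and $(x*b,x')$. So $x*b$, $x'$, $b$ are pairwise linked, and they are the images of $B_0,B_i,B_j$ under a homomorphism from the $\imath$quantum group of type $A_2^{(1)}$.

In that algebra $T_{\omega_i}=\pi T_jT_i$, where $\pi$ is the rotation $i\mapsto j\mapsto0\mapsto i$. With $o(i)=1$, Theorem~\ref{thm:LW} sends $B_{i,-1}$ to $\pi(B_i*B_j)=B_j*B_0$, whose image in $A$ is $b*(x*b)=x$. Composing with the automorphism $B_{i,r}\mapsto B_{i,r-1}$, $B_{j,r}\mapsto B_{j,r}$ of $\D(\{i,j\})$ gives the first three formulas. The last one holds because, by \eqref{D3} and \eqref{eq:link},
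\begin{equation}\label{eq:tr}
B_{j,1}=(B_{i,0}*B_{j,1})*B_{i,0}=-(B_{j,0}*B_{i,1})*B_{i,0}
\end{equation}
in $\D(\{i,j\})$.
\end{proof}

Let $\{i,j\}\not\subset J$ be a simple edge. By \eqref{S2}, $B_j*B_i'=-B_i*B_j'$, and this element is linked with $B_i$ by \eqref{S1} and \eqref{eq:link}. So the lemma applies to $(x,x',b)=(B_i,B_i',B_j)$. The homomorphism sends $B_{j,1}$ to $(B_i*B_j')*B_i=B_j'$. It therefore restricts to the given maps on $\cO_i$ and $\cO_j$, and all relations for this edge hold.

\subsection{Relation \eqref{D2} for $m=1$}

Now let $\{i,j\}\not\subset J$ with $c_{ij}c_{ji}\ge2$. By \eqref{S3}, the element $[2]_jh_i-[c_{ij}]_ih_j$ commutes with $B_j$ and $B_j'$, hence with every $B_{j,l}$. Together with \eqref{O1}, this gives \eqref{D2} for $m=1$. That case of \eqref{D2} is now known for all pairs of vertices.

\begin{lemma}\label{lem:der}
There is $a_i\in\bS_J$ such that, for all $r\in\Z$,
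\[
[a_i,B_{i,r}]=B_{i,r+1}-B_{i,r-1},\qquad[a_i,B_{j,r}]=0 .
\]
There is also such an element $a_j$, with $i$ and $j$ exchanged.
\end{lemma}

\begin{proof}
We can take linear combinations of the $h_k$, provided that the vectors $([c_{ki}]_k,[c_{kj}]_k)$, $k\in I$, span $\F^2$. If $c_{ij}c_{ji}\ne4$, the vectors for $k=i,j$ are independent at $v=1$. If $|I|\ge3$, some $k\ne i,j$ is adjacent to $i$ or $j$. Then $(c_{ki},c_{kj})$ is nonzero with entries $\le0$, so it is not proportional to $(2,c_{ij})$. Since $A_1^{(1)}$ is excluded, the only case left, up to symmetry, is $c_{ij}=-1$, $c_{ji}=-4$. Then $v_i=v_j^4$, and the determinant $[2]_i[2]_j-[4]_j$ has leading term $v_j^5$.
\end{proof}

\subsection{Relation \eqref{D3}}

We have
\begin{align*}
[a_i,E_{ij}(k,l)]&=E_{ij}(k+1,l)-E_{ij}(k-1,l),\\
[a_j,E_{ij}(k,l)]&=E_{ij}(k,l+1)-E_{ij}(k,l-1).
\end{align*}
Starting from \eqref{S4}, induction gives $E_{ij}(k,l)=0$ for all $k,l\in\Z$.

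\subsection{Relations \eqref{D2} and \eqref{D5}}\label{sub:seq}

Let $n=-c_{ij}$. Commutators with $a_j$ show in the same way that \eqref{S1} implies $P_n^i(B_{i,0};B_{j,l})=0$ for all $l$.

The space of all sequences $(s_l)_{l\in\Z}$ in $\bS_J$ is a bimodule over $\cO_i\otimes R$, where $\cO_i$ acts entrywise and $(ws)_l=-s_{l+1}$. Let $y=(B_{j,l})_{l\in\Z}$. For $t=w$, the condition \eqref{ty1} is \eqref{D3}, and \eqref{ty2} is \eqref{D2} with $m=1$. So $y$ has type $(n,w)$, and $P^i_n(x_0;y)=0$. Proposition~\ref{prop:H} now gives \eqref{D2} for all $m$, and Proposition~\ref{prop:serre}(2) gives \eqref{D5} for all $k,l$.

\subsection{Relation \eqref{D1}}

By \eqref{D2}, the element $[2m]_jH_{i,m}-[mc_{ij}]_iH_{j,m}$ commutes with every $B_{j,l}$, and hence with every $H_{j,m'}$. As $[H_{j,m},H_{j,m'}]=0$, we get \eqref{D1}. This proves Proposition~\ref{prop:hom}.

\section{The exceptional type $A_1^{(1)}$}\label{sec:exc}

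In this section $I=\{1,2\}$, $c_{12}=c_{21}=-2$ and $q=v_1=v_2$. Let $\D^\flat$ be the algebra defined like $\D$, but without \eqref{D3}. We construct $\D^\flat$-modules on which the $E_{12}(k,l)$ act by scalars that we can control. The formulas are of GKLO type; compare \cite{LWW26, LiP26}.

\subsection{Modules in rank 1}

Let $\Bbbk$ be an algebraic closure of the field of rational functions $\F(u_1,\dots,u_d)$, and let $U=\{u_1^{\pm1},\dots,u_d^{\pm1}\}$. A {\em state} is a subset $S\subset U$ which contains exactly one element of each pair $u_i^{\pm1}$. For $u\in S$, let $S^u$ be obtained by replacing $u$ with $u^{-1}$. Let $V$ be the $\Bbbk$-space with basis $\ket S$ indexed by the states. Fix $\kappa\in\Bbbk$ with $\kappa^2=-q^{-1}$, and put
\[
a(u,u')=\frac{qu'-q^{-1}u}{u'-u},\qquad
\psi(z,u)=\frac{(1-q^2zu)(1-q^{-2}z/u)}{(1-zu)(1-z/u)} .
\]
These functions satisfy
\begin{equation}\label{eq:a}
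a(u,1/u')=a(u',1/u),\qquad a(u,u')\,a(1/u,u')=\psi(u,u').
\end{equation}
For $u\in U$, define $X_u\ket S=0$ if $u\notin S$, and
\[
X_u\ket S=\kappa\prod_{u'\in S\setminus\{u\}}a(u,u')\,\ket{S^u}\qquad\text{if }u\in S.
\]

\begin{lemma}\label{lem:V}
The algebra $\cO$ acts on $V$ by
\[
x_r=\sum_{u\in U}u^rX_u,\qquad
\Theta(z)\ket S=\frac{1-z^2}{1-q^{-2}z^2}\prod_{u\in S}\psi(z,u)\,\ket S .
\]
\end{lemma}

\begin{proof}
Up to a constant independent of $U$ and $S$, the eigenvalue of $H_m$ on $\ket S$ is
\begin{equation}\label{eq:eig}
\tfrac{[m]}{m}\sum_{u\in S}(q^{-m}u^{-m}-q^mu^m).
\end{equation}
Hence $[H_m,X_u]=\frac{[2m]}{m}(u^m-u^{-m})X_u$, which gives \eqref{O1}.

The left side of \eqref{O2} is $\sum_{u,u'}(u^ku'^l+u^lu'^k)(u'-q^{-2}u)X_uX_{u'}$. We have $X_u^2=0$, and the first identity in \eqref{eq:a} gives
\begin{equation}\label{eq:XX}
(u'-q^{-2}u)X_uX_{u'}+(u-q^{-2}u')X_{u'}X_u=0\qquad(u'\ne u^{\pm1}).
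\end{equation}
So only the terms with $uu'=1$ remain. By the second identity in \eqref{eq:a}, they act on $\ket S$ by
\[
\sum_{u\in S}\beta_u(u^{l-k}+u^{k-l}),\qquad
\beta_u=-q^{-1}(u-q^{-2}u^{-1})\prod_{u'\in S\setminus\{u\}}\psi(u,u').
\]
On the other side, $g_m=\phi_m+\phi_{-m}$ with $\phi_m=q^{-2}\Theta_{m+1}-q^{-4}\Theta_{m-1}$. Each $\psi(z,u)$ is a function of $z+z^{-1}$. Partial fractions in this variable give, on $\ket S$,
\begin{align*}
\sum_m\phi_mz^m&=\frac{q^{-2}(z^{-1}-z)}{q-q^{-1}}\prod_{u\in S}\psi(z,u)\\
&=\frac{q^{-2}(z^{-1}-z)}{q-q^{-1}}+\sum_{u\in S}\beta_u\Big(1+\sum_{m\ge1}(u^m+u^{-m})z^m\Big).
\end{align*}
Thus $g_m$ acts by $\sum_{u\in S}\beta_u(u^m+u^{-m})$ for all $m$, which proves \eqref{O2}.
\end{proof}

\subsection{Modules in rank 2}

Choose $\lambda\colon U\to\Bbbk^\times$ with $\lambda(u)\lambda(u^{-1})=1$. Define an involution of $V$ by $\sigma\ket S=\prod_{u\in S}\lambda(u)\,\ket{S^{-1}}$. The operator $Y_u=\sigma X_u\sigma$ kills $\ket S$ if $u\in S$. Otherwise
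\[
Y_u\ket S=\kappa\lambda(u)^{-2}\prod_{u'\in S\setminus\{1/u\}}a(u,1/u')\,\ket{S^{1/u}} .
\]
It follows that $X_uY_u+Y_uX_u$ is the nonzero scalar
\begin{equation}\label{eq:mu}
\mu(u)=\kappa^2\lambda(u)^{-2}\prod_{u'\in U\setminus\{u^{\pm1}\}}a(u,u').
\end{equation}

\begin{proposition}\label{prop:mod}
The operators $B_{1,r}=x_r$, $H_{1,m}=H_m$, $B_{2,r}=\sigma x_r\sigma$, $H_{2,m}=\sigma H_m\sigma$ make $V$ a $\D^\flat$-module. On this module
\begin{equation}\label{eq:E}
E_{12}(k,l)=(1-q^2)\sum_{u\in U}\mu(u)\,u^{k+l+1}.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:eig}, $H_{1,m}+H_{2,m}$ is a scalar. With Lemma~\ref{lem:V} this gives \eqref{D1}, \eqref{D2} and \eqref{D4}. Next,
\[
E_{12}(k,l)=\sum_{u,u'}u^ku'^l\big((u'-q^2u)X_uY_{u'}+(u-q^2u')Y_{u'}X_u\big).
\]
For $u'=u^{-1}$ both products are zero. For $u'\ne u^{\pm1}$, multiply \eqref{eq:XX} by $Y_{u'}$ on both sides, and use \eqref{eq:mu} and $Y_{u'}X_uY_{u'}=0$. This shows that the summand vanishes. The terms with $u'=u$ give \eqref{eq:E}.

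It remains to prove \eqref{D5}. By the symmetry $\sigma$, it suffices to show that $P_2(x_r;Y_p)=0$ for all $r\in\Z$ and $p\in U$. Let $V'$ be the $\cO$-module of Lemma~\ref{lem:V} for $U\setminus\{p^{\pm1}\}$. Define $\iota\colon V'\to V$ and $\pi\colon V\to V'$ by
\[
\iota\ket S=\ket{S\cup\{p\}},\qquad
\pi\ket{S\cup\{1/p\}}=\prod_{u\in S}a(p,1/u)\,\ket S,\qquad
\pi\ket{S\cup\{p\}}=0 .
\]
Then $Y_p$ is a scalar multiple of $\iota\pi$. We work in $\mathrm{End}(V\oplus V')$, graded so that $\iota$ and $\pi$ are odd. By Lemma~\ref{lem:twist}, it is enough to prove $P_1(x_r;y)=0$ for $y=\iota$ and $y=\pi$.

For $u\ne p^{\pm1}$ we have $X_u\iota=a(u,p)\,\iota X_u$ and, by \eqref{eq:a}, $\pi X_u=a(p,u)X_u\pi$. Moreover $X_{1/p}\iota=0=\pi X_{1/p}$, and $X_{p^{\pm1}}$ is zero on $V'$. Put $t=-qp$ if $y=\iota$, and $t=-q^{-1}p$ if $y=\pi$. In both cases we obtain
\[
(u+qt)\,yX_u=(qu+t)X_u\,y\qquad\text{for all }u\in U.
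\]
Hence $y*x_{r+1}=t\,x_r*y$. Also $[h,y]=(t-t^{-1})y$ by \eqref{eq:eig}. Substitute these two facts in the identity
\[
[x_r*y,\,x_{r+1}]_{q^{-1}}-[x_r,\,y*x_{r+1}]_{q^{-1}}=q^{-1}[h,y],
\]
which follows from \eqref{eq:h} by expanding. The result is $P_1(x_{r+1};y)=t^2P_1(x_r;y)$. On the other hand, as a function of $r$, $P_1(x_r;y)$ is a combination of the sequences $(uu')^r$ with $u,u'\in U$. The ratio $t^2=q^{\pm2}p^2$ differs from every $uu'$. Since distinct geometric sequences are linearly independent, $P_1(x_r;y)=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(2)}

As $\D$ is a quotient of $\tD$ by finitely many relations, it suffices to treat $\D$. Suppose that $\D$ is finitely presented. The algebra $\D^\flat$ is finitely generated by \eqref{eq:DG}, so the kernel of $\D^\flat\to\D$ is a finitely generated ideal. It is therefore generated by the $E_{12}(k,l)$ with $k+l+1\in W$, for some set $W$ of $d\ge1$ consecutive integers.

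Take $V$ with this $d$. By \eqref{eq:mu}, the products $\nu_i=\mu(u_i)\mu(1/u_i)$ are nonzero and independent of $\lambda$, and the $\mu(u_i)$ can be given arbitrary nonzero values. Consider the $2d$ homogeneous equations
\[
\sum_{u\in U}m_uu^N=0\quad(N\in W),\qquad m_{u_i}m_{1/u_i}=\nu_im_0^2\quad(1\le i\le d)
\]
in the $2d+1$ unknowns $m_0,m_u$. They have a nonzero solution, as $\Bbbk$ is algebraically closed. If $m_0=0$, then at most $d$ of the $m_u$ are nonzero, and the Vandermonde determinant forces all of them to vanish. So we may take $m_0=1$, and choose $\lambda$ with $\mu(u)=m_u$ for all $u$.

By \eqref{eq:E}, the generators of the kernel act on $V$ by zero. Hence so do all the $E_{12}(k,l)$. By the Vandermonde determinant again, every $\mu(u)$ is zero, which contradicts \eqref{eq:mu}. \qed

\section{Variants of the Serre type presentation}\label{sec:var}

\subsection{Braid group symmetries}

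For $i\in I$, the {\em $i$-parity} on a $\Lambda/2\Lambda$-graded algebra is given by $\alpha_j\mapsto c_{ij}$ and $\delta\mapsto0$. Twists by $B_{i,r}$ always refer to this parity. By \eqref{eq:DG} and \eqref{D5} they are defined on $\D$, for every $\fg$.

\begin{proposition}\label{prop:tau}
The automorphisms $T_i=T_{B_{i,0}}$ of $\D$ satisfy the braid relations of $\fg$. The automorphism $\tau_i=T_{B_{i,0}}T_{B_{i,1}}$ is given by
\[
\tau_i(B_{j,l})=(-1)^{c_{ij}}B_{j,l-c_{ij}}\qquad(j\in I,\ l\in\Z).
\]
\end{proposition}

\begin{proof}
The formula is clear if $c_{ij}=0$, and was noted after \eqref{eq:h} if $j=i$. Otherwise it is Proposition~\ref{prop:serre}(3), applied to the sequence $(B_{j,l})_l$ as in \S\ref{sub:seq}.

Suppose that $s_is_j$ has finite order $m\ge2$. Let $s=\cdots s_is_j$ and $T=\cdots T_iT_j$ have $m-1$ factors. Then $s\alpha_i=\alpha_k$ with $k\in\{i,j\}$. We have $T(B_{i,0})=B_{k,0}$, since this identity holds in $\Ui(\{i,j\})$ by \cite[\S2.3]{Zh22}. As $T$ acts on degrees by $s$, it carries the $i$-parity to the $k$-parity. So \eqref{eq:nat} gives $TT_i=T_kT$, which is the braid relation.
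\end{proof}

\subsection{Removing generators}

\begin{proposition}
If $c_{jk}$ is odd, then $B_{k,1}$ lies in the subalgebra $A\subset\D$ generated by $B_{j,0}$, $B_{j,1}$ and $B_{k,0}$.
\end{proposition}

\begin{proof}
Let $n=-c_{jk}$, $Q=v_j^n$, $x=B_{j,0}$ and $y=B_{k,1}$. By \eqref{D2}, $y-B_{k,-1}\in A$. The relations $E_{jk}(0,0)=0$ and $E_{jk}(-1,-1)=0$ then show that $[x,y]_Q$ and $[y,x]_Q$ lie in $A$. Hence so do $xy$ and $yx$. As $n$ is odd, $P_n^j$ has a nonzero constant term, and \eqref{D5} gives $y\in A$.
\end{proof}

So all the $B_k'$ can be eliminated from Definition~\ref{def:S} if every vertex can be reached from $J$ by steps $j\to k$ with $c_{jk}$ odd. In simply-laced types most of the relations can be removed as well, as we now show.

\subsection{Presentation with one affine generator}

Let $\fg$ be simply-laced, with all $v_i=q=v$, and let $J\ne\emptyset$. Order $I$ so that $J$ comes first and every $k\notin J$ has an earlier neighbour $p(k)$. Let $N_k$ be the set of earlier neighbours of $k$, and $M_k$ the set of the other earlier vertices.

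\begin{theorem}\label{thm:one}
The algebra $\D$ has the following presentation on the generators $B_a$, $a\in I\sqcup\{0\}$. Define $B_j'=o(j)T_{\omega_j}^{-1}(B_j)$ for $j\in J$, and recursively
\[
B_k'=-(B_k*B_{p(k)}')*B_{p(k)}\qquad(k\notin J).
\]
The relations are the $\imath$Serre relations of $I$ and of $\hJ$ and, for each $k\notin J$:
\begin{enumerate}
\item[(a)] $[B_k,B_m']=0$, for one chosen vertex $m$ in each connected component of $M_k$;
\item[(b)] $B_k'=-(B_k*B_j')*B_j$, for $j\in N_k\setminus\{p(k)\}$;
\item[(c)] $B_k$ is linked with $B_j'$, and $B_j$ is linked with $B_k*B_j'$, for each $j\in N_k$ which has no neighbour in $M_k$.
\end{enumerate}
Here $B_i$ and $B_i'$ correspond to $B_{i,0}$ and $B_{i,1}$. The homogenized relations present $\tD$.
\end{theorem}

\begin{proof}
Let $\bS'$ be the algebra so presented. It is graded by $\Lambda/2\Lambda$. Its relations hold in $\D$ by Theorem~\ref{thm:LW}, \eqref{D3}, \eqref{D5}, \eqref{eq:link} and \eqref{eq:tr}. So it suffices to construct a homomorphism $\D\to\bS'$ with $B_{i,0}\mapsto B_i$ and $B_{i,1}\mapsto B_i'$. Theorem~\ref{thm:LW} provides it on $\D(J)$. Suppose that it has been constructed on $\D(N_k\cup M_k)$, and let $A\subset\bS'$ be generated by the image and $B_k$. We identify the elements of $\D(N_k\cup M_k)$ with their images.

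First, $B_k$ commutes with $\cO_m$ for every $m\in M_k$. For the chosen vertices this follows from (a) and $[B_k,B_m]=0$. It passes from a vertex of $M_k$ to its neighbours in $M_k$ by \eqref{eq:tr}.

Next, the conditions in (c) hold for every $j\in N_k$. Indeed, suppose that $j$ has a neighbour $m\in M_k$. By the previous step $\tau_m$ is defined on $A$ and fixes $B_k$. By Proposition~\ref{prop:tau} it sends $B_{j,r}$ to $-B_{j,r+1}$. Since $B_k$ is linked with $B_{j,0}$, it is linked with every $B_{j,r}$. So the twist by $B_j'$ is defined on the subalgebra generated by $\cO_j$ and $B_k$. By \eqref{eq:h}, it carries the linked pair $(B_{j,2},B_k)$ to $(B_j,B_k*B_j')$.

For each $j\in N_k$, Lemma~\ref{lem:A2} now gives a homomorphism $\D(\{j,k\})\to A$ which extends the given map on $\cO_j$. It sends $B_{k,0}$ to $B_k$, and it sends $B_{k,1}$ to $B_k'$ by (b) or by the definition of $B_k'$. These homomorphisms therefore agree on $\cO_k$.

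Finally, $\tau_{p(k)}$ is defined on $A$. It preserves each $\cO_m$ and sends $B_k$ to $-B_k'$. So $B_k'$ also commutes with $\cO_m$ for $m\in M_k$. Thus all relations between $k$ and the earlier vertices hold, which completes the induction.
\end{proof}

\begin{remark}
The number of relations (b) is the number of independent cycles of $I$. If $|J|\ge2$ and $I$ has no triangles, there are no relations (c). If moreover $I$ is a tree, the components of $M_k$ correspond to the earlier neighbours $m$ of $p(k)$. The relations (a) are then indexed by the paths $m-p(k)-k$, that is, by the subdiagrams of type $A_3$ not contained in $J$. Such subdiagrams also index generators of reflection centralizers in Coxeter groups \cite{Al13}. For instance, the $\imath$quantum toroidal algebra of type $E_n$ $(n=6,7,8)$ is the amalgam of two affine $\imath$quantum groups over the finite one, modulo a single commutator.
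\end{remark}

\begin{remark}
The number $|I|+1$ of homogeneous generators is optimal. As for the generalized spin representations of \cite{HKL15}, take the twisted group algebra with generators $\eta_i$ and relations $\eta_i^2=-(1+v)^{-2}$, $\eta_i\eta_j=(-1)^{c_{ij}}\eta_j\eta_i$. The assignment $B_i,B_i'\mapsto\eta_i$ satisfies \eqref{S0}--\eqref{S2} for $J=\emptyset$. So $B_{i,0}$ and $B_{i,1}$ are nonzero in $\D$. Hence the degrees of any homogeneous generating set span $\Lambda/2\Lambda$, which has dimension $|I|+1$.
\end{remark}

\begin{thebibliography}{LPWZ25}

\bibitem[Al13]{Al13} D. Allcock, {\em Reflection centralizers in Coxeter groups}, Transform. Groups {\bf 18} (2013).

\bibitem[ALPV26]{ALPV26} A. Appel, J.-R. Li, T. Prze\'zdziecki and B. Vlaar, {\em Quantum loop symmetric pairs and meromorphic abelian K-matrices}, arXiv:2611.17138.

\bibitem[BK20]{BK20} P. Baseilhac and S. Kolb, {\em Braid group action and root vectors for the $q$-Onsager algebra}, Transform. Groups {\bf 25} (2020).

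\bibitem[Be94]{Be94} J. Beck, {\em Braid group action and quantum affine algebras}, Comm. Math. Phys. {\bf 165} (1994).

\bibitem[CLW21a]{CLW21a} X. Chen, M. Lu and W. Wang, {\em A Serre presentation for the $\imath$quantum groups}, Transform. Groups {\bf 26} (2021), arXiv:1810.12475.

\bibitem[CLW21b]{CLW21b} X. Chen, M. Lu and W. Wang, {\em Serre--Lusztig relations for $\imath$quantum groups}, Comm. Math. Phys. {\bf 382} (2021), arXiv:2001.03818.

\bibitem[Da12]{Da12} I. Damiani, {\em Drinfeld realization of affine quantum algebras: the relations}, Publ. Res. Inst. Math. Sci. {\bf 48} (2012).

\bibitem[GNW18]{GNW18} N. Guay, H. Nakajima and C. Wendlandt, {\em Coproduct for Yangians of affine Kac--Moody algebras}, Adv. Math. {\bf 338} (2018).

\bibitem[HKL15]{HKL15} G. Hainke, R. K\"ohl and P. Levy, {\em Generalized spin representations}, M\"unster J. Math. {\bf 8} (2015).

\bibitem[HL26]{HL26} B. Huang and K. Lu, {\em Quasi-split iYangians: minimalistic presentations and coideal structures}, arXiv:2609.08269.

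\bibitem[Ko14]{Ko14} S. Kolb, {\em Quantum symmetric Kac--Moody pairs}, Adv. Math. {\bf 267} (2014).

\bibitem[La24]{La24} D. Laurie, {\em Automorphisms of quantum toroidal algebras from an action of the extended double affine braid group}, Algebr. Represent. Theory {\bf 27} (2024).

\bibitem[Le93]{Le93} S. Levendorskii, {\em On generators and defining relations of Yangians}, J. Geom. Phys. {\bf 12} (1993).

\bibitem[LiP26]{LiP26} J.-R. Li and T. Prze\'zdziecki, {\em GKLO representations for shifted quantum affine symmetric pairs}, arXiv:2603.07250.

\bibitem[LP26]{LP26} M. Lu and X. Pan, {\em Drinfeld presentation of affine iquantum groups via iHopf algebras}, preprint, 2026.

\bibitem[LPWZ25]{LPWZ25} M. Lu, X. Pan, W. Wang and W. Zhang, {\em Braid group action and quasi-split affine iquantum groups III}, arXiv:2511.00882.

\bibitem[LR24]{LR24} M. Lu and S. Ruan, {\em $\imath$Hall algebras of weighted projective lines and quantum symmetric pairs}, Represent. Theory {\bf 28} (2024).

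\bibitem[LW21]{LW21} M. Lu and W. Wang, {\em A Drinfeld type presentation of affine $\imath$quantum groups I: split ADE type}, Adv. Math. {\bf 393} (2021), arXiv:2009.04542.

\bibitem[LWW26]{LWW26} K. Lu, W. Wang and A. Weekes, {\em Shifted affine iquantum groups of quasi-split ADE types}, arXiv:2603.28446.

\bibitem[Te18]{Te18} P. Terwilliger, {\em The Lusztig automorphism of the $q$-Onsager algebra}, J. Algebra {\bf 506} (2018), arXiv:1706.05546.

\bibitem[Zh22]{Zh22} W. Zhang, {\em A Drinfeld type presentation of affine $\imath$quantum groups II: split BCFG type}, Lett. Math. Phys. {\bf 112} (2022), arXiv:2102.03203.

\end{thebibliography}

\end{document}
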